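\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pHom}{\mathsf{\#Hom}}
\newcommand{\Wone}{\textup{W[1]}}
\newcommand{\sharpWone}{\textup{\#W[1]}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Complexity of approximately counting homomorphisms:\\
up to extension, only the treewidth of the cores counts}
\author{Claude}
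\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a pattern $H$ from a class $\cH$ of graphs and an arbitrary host $G$,
the problem $\pHom(\cH)$ asks how many homomorphisms lead from $H$ to $G$.
Under standard assumptions, the exact number can be computed efficiently if
and only if $\cH$ has bounded treewidth, and it can be compared with zero
efficiently if and only if the cores of $\cH$ have bounded treewidth. Bulatov
and \v{Z}ivn\'y proved that even approximating the number requires bounded
treewidth when $\cH$ satisfies a mild closure condition, and left open whether
this is true for every class. We show that it is false, and that the only
obstacle to approximation which persists in larger patterns is the hardness of
decision. If the cores of a recursively enumerable class have bounded
treewidth, then its members are induced subgraphs of homomorphically equivalent
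patterns whose homomorphisms can be counted by a fully polynomial randomized
approximation scheme. In particular, a class lies in the hereditary closure of
an approximable class precisely if its chromatic number is bounded.

We also show that the treewidth criterion fails for the approximate version of
the decision problem. There are pairs of structures $\bA\to\bB$ for which
$\bB\to\bI$ can be distinguished from $\bA\not\to\bI$ in polynomial time,
although no structures of bounded treewidth lie between $\bA$ and $\bB$.
\end{abstract}

\section{Introduction}

About any set of combinatorial objects one can ask three questions of
increasing difficulty: whether it is empty, roughly how large it is, and
exactly how large it is. The answers may have very different complexity. For
the perfect matchings of a bipartite graph, the first two questions can be
answered in randomized polynomial time~\cite{JSV}, while the third is
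\#P-hard~\cite{Valiant}.

This paper concerns the occurrences of a pattern graph $H$ in a host graph $G$,
where $H$ comes from a prescribed class $\cH$ and $G$ is unrestricted. Here the
third question is well understood. Curticapean and Marx~\cite{CM} proved that
counting the subgraphs isomorphic to $H$ is tractable exactly if $\cH$ has
bounded vertex-cover number. For the problem $\pHom(\cH)$ of counting the
homomorphisms from $H$ to $G$, Dalmau and Jonsson~\cite{DJ} had shown that the
criterion is bounded treewidth. For homomorphisms, the first question is settled
as well: by results of Dalmau, Kolaitis, and Vardi~\cite{DKV} and
Grohe~\cite{Grohe}, it is tractable exactly if the \emph{cores} of the graphs in
$\cH$ have bounded treewidth. The lower bounds in these theorems hold for
recursively enumerable classes, under the usual assumptions of parameterized
complexity.

No such classification is known for the second question. The available evidence
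has pointed to treewidth. Arvind and Raman~\cite{AR} gave a fixed-parameter
approximation scheme for counting subgraphs of bounded treewidth (see~\cite{PSZX}
for recent algorithms), and Meeks~\cite{Meeks} surveys the hardness results
beyond this case. For homomorphisms, Bulatov and \v{Z}ivn\'y~\cite{BZ} ruled out
approximation schemes for all classes of unbounded treewidth that satisfy a
relaxation of being closed under minors. They left open whether this extra
condition can be dropped. To our knowledge, no class of graphs of unbounded
treewidth was known to admit an approximation scheme for $\pHom$.

\textbf{Main result.} Call $H$ a \emph{conservative extension} of a graph $F$ if
$F$ is isomorphic to an induced subgraph of $H$ and there is a homomorphism from
$H$ to $F$. A class $\cH$ \emph{conservatively extends} a class $\cF$ if every
member of $\cF$ has a conservative extension in $\cH$. Such an extension cannot
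help with the first question, since $F$ and $H$ have the same core. It cannot
help with the third question either, since the treewidth does not decrease. We
show that it has the greatest possible effect on the second question. Below,
FPRAS and FPTRAS stand for fully polynomial and fixed-parameter tractable
randomized approximation scheme.

\begin{theorem}\label{thm:main}
Let $\cF$ be a recursively enumerable class of graphs. If no \Wone-hard problem
has a bounded-error randomized fixed-parameter algorithm, then the following
statements are equivalent:
\begin{enumerate}
\item $\pHom(\cH)$ has an FPRAS for some recursively enumerable class $\cH$ that
conservatively extends $\cF$.
\item $\pHom(\cH)$ has an FPTRAS for some recursively enumerable class $\cH$ that
conservatively extends $\cF$.
\item The cores of the graphs in $\cF$ have bounded treewidth.
\end{enumerate}
The implication from 3 to 1 is unconditional.
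\end{theorem}

The content of the theorem is the algorithm; the lower bound is Grohe's theorem.
Thus, up to conservative extension, approximate counting has the same boundary as
decision, and not the boundary of exact counting. This answers the question of
Bulatov and \v{Z}ivn\'y in the negative. It also determines which subgraphs can
force approximate counting to be hard.

\begin{corollary}\label{cor:chromatic}
Under the assumption of Theorem~\ref{thm:main}, the following statements are
equivalent for every class $\cF$ of graphs:
\begin{enumerate}
\item Every $F\in\cF$ is an induced subgraph of a member of one recursively
enumerable class $\cH$ for which $\pHom(\cH)$ has an FPRAS.
\item Every $F\in\cF$ is a subgraph of a member of one recursively enumerable
class $\cH$ for which $\pHom(\cH)$ has an FPTRAS.
\item $\cF$ has bounded chromatic number.
\end{enumerate}
\end{corollary}

Hence large grids, expanders, or complete bipartite graphs inside the patterns do
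not imply hardness. Curticapean and Marx~\cite{CM} point out, as a consequence of
their dichotomy, that enlarging the patterns never makes the exact counting of
subgraphs tractable. For the approximate counting of homomorphisms, enlarging the
patterns can always do so, unless decision is already hard.

\textbf{Bipartite patterns.} The simplest case of our construction is explicit
and has polynomial size. We present it first, in Section~\ref{sec:bipartite}. Let
$F$ be a bipartite graph with nonempty sides $X$ and $Y$. To obtain $F^\star$, add
a vertex $o$ adjacent to all of $Y$, and give $o$ and each $x\in X$ a private set
of $|X||Y|$ new common neighbors.

\begin{theorem}\label{thm:bipartite}
$\pHom(\cH^\star)$ has an FPRAS, where $\cH^\star$ is the class of all graphs
$F^\star$.
\end{theorem}

For example, $K_{k,k}^\star$ has $k^3+2k+1$ vertices and treewidth at least $k$.
Exact counting is \sharpWone-hard for these patterns by~\cite{DJ}.

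\textbf{Promise problems.} The decision problem has an approximate version of its
own, introduced by Asimi, Barto, and Dalmau~\cite{ABD}. A \emph{template}
$\Gamma$ is a class of pairs $(\bA,\bB)$ of relational structures with
$\bA\to\bB$. Given such a pair and a structure $\bI$, one must accept if
$\bB\to\bI$ and reject if $\bA\not\to\bI$. Approximating the clique number is a
special case. The problem is tractable if for each pair there is a structure
$\bC$ with $\bA\to\bC\to\bB$ whose treewidth is bounded by a constant. When
$\bA=\bB$ and the arity is bounded, Grohe's theorem says that this condition is
also necessary. We show that it is not necessary in general.

\begin{theorem}\label{thm:promise}
There are structures $\bA_k\to\bB_k$ for $k\ge2$, each with two binary relations,
such that
\begin{enumerate}
\item every structure $\bC$ with $\bA_k\to\bC\to\bB_k$ has treewidth at least
$k-1$, and
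\item the promise problem of the template $\{(\bA_k,\bB_k)\mid k\ge2\}$ can be
solved in deterministic polynomial time.
\end{enumerate}
\end{theorem}

\textbf{Limits of the results.} Theorem~\ref{thm:main} classifies classes up to
conservative extension. It does not tell whether an individual class, such as the
class of all complete bipartite graphs, has an approximation scheme. We also do
not classify the approximate counting of subgraphs, and
Proposition~\ref{prop:subgraph} shows that our construction does not carry over
to that problem.

\textbf{Proof overview.} Let $G$ have $N$ vertices. We construct $H$ together with
a spanning subgraph $S$ of bounded treewidth such that at least a $1/N$ fraction
of the homomorphisms from $S$ to $G$ also preserve the remaining edges of $H$,
for \emph{every} host $G$. Sampling homomorphisms from $S$ then gives an FPRAS, in
the manner of Karp and Luby~\cite{KL}.

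The graph $S$ contains the core $C$ of $F$ and several \emph{clones} of each
vertex $c$ of $C$, on which the edges of $F$ are placed. Each clone carries $T$
copies of a \emph{test}, which rewards it for being able to stand in for $c$. The
image of $c$ itself earns the full reward, and there are only $N$ possible images.
Therefore a typical image of the clone passes one further test with probability
at least $N^{-1/T}$. We arrange the tests recursively so that they combine into a
test for a whole copy of $C$ among the clones, while the treewidth only doubles
(Section~\ref{sec:clones}). Jensen's inequality takes us from one copy of $C$ to
all of $F$. It multiplies the exponent $1/T$ by a factor independent of $T$, which
we offset by making $T$ large (Section~\ref{sec:schemes}).

The use of common neighborhoods in the bipartite case is borrowed from dependent
random choice~\cite{FS}. Adding twins to a pattern in order to obtain lower bounds
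on homomorphism counts also appears in the work of Conlon and Lee~\cite{CL} on
Sidorenko's conjecture for blow-ups. The passage from one copy to a blow-up goes
back to Erd\H{o}s~\cite{Erdos}.

Theorem~\ref{thm:promise} (Section~\ref{sec:promise}) rests on a similar
limitation of the host. Along a chain of $k$ nested nonempty sets in a host of
size $N$, the size cannot drop by more than a factor $N^{1/k}$ at every step.
Where it drops by less, an approximate $k$-clique can be found by exhaustive
search in polynomial time.

\section{Preliminaries}

Graphs are finite, simple, and undirected. We write $[k]=\{1,\dots,k\}$. A
\emph{homomorphism} from $H$ to $G$ is a map $V(H)\to V(G)$ that sends edges to
edges. We write $H\to G$ if one exists, and $\hom(H,G)$ for their number. The
\emph{core} of $F$ is a smallest subgraph $C$ of $F$ with $F\to C$; it is unique up
to isomorphism. Throughout, $N\ge1$ is the number of vertices of the host $G$.

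\begin{definition}
A \emph{randomized approximation scheme} for $\pHom(\cH)$ receives $H\in\cH$, a
graph $G$, and $0<\eps<1$. With probability at least $3/4$, it returns a number
between $(1-\eps)\hom(H,G)$ and $(1+\eps)\hom(H,G)$. It is an \emph{FPRAS} if it
runs in time $\poly(|V(H)|,N,1/\eps)$, and an \emph{FPTRAS} if it runs in time
$f(|V(H)|)\cdot\poly(N,1/\eps)$ for a computable function $f$.
\end{definition}

The only lower bound that we need is the following.

\begin{theorem}[Grohe~\cite{Grohe}]\label{thm:grohe}
If the cores of a recursively enumerable class $\cH$ of graphs have unbounded
treewidth, then deciding $H\to G$ for $H\in\cH$ is \Wone-hard parameterized by
$|V(H)|$.
\end{theorem}

\subsection{Bounded treewidth}

We use the standard notions of tree decomposition and treewidth. Recall that
treewidth does not increase under taking minors, and that graphs of treewidth at
most $w$ are $(w+1)$-colorable.

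\begin{lemma}\label{lem:sample}
Let $S$ be a spanning subgraph of $H$, given with a tree decomposition of width
$t$, and suppose that $\hom(H,G)\ge\hom(S,G)/N$. Then $\hom(H,G)$ can be
approximated within a factor $1\pm\eps$, with probability at least $3/4$, in time
$\poly(|V(H)|,\log N,1/\eps)\cdot N^{t+2}$.
\end{lemma}
\begin{proof}
Dynamic programming over the decomposition computes $\hom(S,G)$ in time
$\poly(|V(H)|,\log N)\cdot N^{t+1}$, see~\cite{DST}. If this number is zero, then
so is $\hom(H,G)$. Otherwise, traversing the tables from the root downwards and
choosing each entry with probability proportional to its number of extensions
yields a uniformly random homomorphism from $S$ to $G$.

Such a map is a homomorphism from $H$ with probability
$p=\hom(H,G)/\hom(S,G)\ge1/N$. Draw $M=\lceil8N/\eps^2\rceil$ independent samples,
let $\hat p$ be the fraction of successes, and return $\hat p\cdot\hom(S,G)$. By
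Chebyshev's inequality, $|\hat p-p|>\eps p$ has probability at most
$1/(Mp\eps^2)\le1/8$. The random choices can be made with fair coins by rejection
sampling. Cutting off each choice after logarithmically many rejections adds at
most $1/8$ to the failure probability.
\end{proof}

Our construction follows a forest on the vertices of the core. Given a rooted
forest on $V(C)$ and a vertex $c$, let $D_c$ consist of $c$ and its descendants.
Let $P_c$ be the set of proper ancestors of $c$ that have a neighbor in $D_c$,
where adjacency refers to $C$. Note that $P_d\subseteq P_c\cup\{c\}$ for every
child $d$ of $c$.

\begin{lemma}\label{lem:forest}
If $C$ has treewidth at most $w$, then there is a rooted forest on $V(C)$ such
that every edge of $C$ joins a vertex to one of its ancestors, and $|P_c|\le w$
for every $c$.
\end{lemma}
\begin{proof}
Take a rooted tree decomposition of width at most $w$, and let $t_c$ be the
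highest node whose bag contains $c$. After inserting nodes, we may assume that the
nodes $t_c$ are distinct. Declare $p$ an ancestor of $c$ if $t_p$ is an ancestor
of $t_c$. Adjacent vertices share a bag and are therefore comparable. A vertex
$p\in P_c$ occurs in a bag above $t_c$. It also shares a bag with a vertex of
$D_c$, and that bag lies in the subtree rooted at $t_c$. So the bag of $t_c$
contains $P_c$ in addition to $c$.
\end{proof}

\subsection{Two inequalities}

The first inequality is where the size of the host enters.

\begin{lemma}\label{lem:power}
Let $b_1,\dots,b_n$ be nonnegative reals, where $1\le n\le N$, and let
$\phi_j=\sum_i b_i^{\,j}$. For every integer $T\ge1$,
\[
\phi_{T+1}\ \ge\ N^{-1/T}\cdot\max_i b_i\cdot\phi_T .
\]
\end{lemma}
\begin{proof}
The power mean inequality gives $\phi_{T+1}/n\ge(\phi_T/n)^{1+1/T}$, that is,
$\phi_{T+1}\ge n^{-1/T}\phi_T^{1/T}\phi_T$. Moreover, $\phi_T^{1/T}\ge\max_ib_i$.
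\end{proof}

The second is the counting form of the box theorem of Erd\H{o}s~\cite{Erdos}.

\begin{lemma}\label{lem:box}
Let $\mu_1,\dots,\mu_q$ be probability distributions on finite sets, and let $R$
be a set of $q$-tuples that has probability $p$ under their product. For each $j$,
draw $k_j\ge1$ samples from $\mu_j$, all independently. With probability at least
$p^{k_1\cdots k_q}$, every tuple formed by picking one sample for each $j$ belongs
to $R$.
\end{lemma}
\begin{proof}
Let $p_j$ be the probability of the corresponding event when $k_i$ samples are
drawn for $i\le j$ and a single sample for $i>j$. Thus $p_0=p$. Condition on the
samples of all coordinates other than $j$. Let $Z$ be the conditional probability
that one sample from $\mu_j$ completes all their combinations to tuples in $R$.
Then $p_{j-1}=\mathbb E[Z]$ and $p_j=\mathbb E[Z^{k_j}]$, so
$p_j\ge p_{j-1}^{k_j}$ by Jensen's inequality.
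\end{proof}

\section{Bipartite patterns}\label{sec:bipartite}

This section proves Theorem~\ref{thm:bipartite}. The later sections do not depend
on it, but the argument shows the main idea without any recursion.

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Let $H=F^\star$ and $T=|X||Y|$. Let $S$ be $H$ without the edges of $F$. Deleting
$o$ from $S$ leaves stars and isolated vertices, so $S$ has treewidth at most $2$.

We can recover this structure from the input graph. Try each vertex as $o$. Then
$X$ consists of the other vertices not adjacent to $o$, and the degree of $o$ is
$|Y|(1+|X|^2)$, which determines $T$. For each $x\in X$, set aside $T$ vertices
whose neighborhood is exactly $\{o,x\}$. The remaining neighbors of $o$ form $Y$.
Any choice of $o$ for which this presents $H$ in the form $F^\star$ will do.

By Lemma~\ref{lem:sample}, it remains to prove $\hom(H,G)\ge\hom(S,G)/N$. Choose a
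homomorphism from $S$ to $G$ uniformly at random, and condition on the image $u$ of
$o$. Let $b(v)$ be the number of common neighbors of $u$ and $v$, and let
$\phi_j=\sum_{v\in V(G)}b(v)^j$. Note that $b(u)$ is the degree of $u$.

The images of the vertices in $X\cup Y$ are now independent. A vertex of $Y$ is
mapped to a uniformly random neighbor of $u$, and a vertex of $X$ is mapped to $v$
with probability $b(v)^T/\phi_T$. Hence the images of $x\in X$ and $y\in Y$ are
adjacent with probability
\[
\sum_{v\in V(G)}\frac{b(v)^T}{\phi_T}\cdot\frac{b(v)}{b(u)}
=\frac{\phi_{T+1}}{b(u)\,\phi_T}\ \ge\ N^{-1/T},
\]
by Lemma~\ref{lem:power}. By Lemma~\ref{lem:box}, with probability at least
$N^{-|X||Y|/T}=1/N$ this happens for all pairs $x,y$ at once. In that case all
edges of $F$ are preserved.
\end{proof}

The proof needs the possibility of mapping all of $X$ to the vertex $u$.
Injective maps do not have this possibility, and the conclusion fails for them.

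\begin{proposition}\label{prop:subgraph}
Deciding whether a graph $H\in\cH^\star$ is isomorphic to a subgraph of a given
host is \Wone-hard parameterized by $|V(H)|$.
\end{proposition}
\begin{proof}
We reduce from finding a clique of size $k\ge3$ in a graph $G$. Let $H=F^\star$,
where $F$ is the incidence graph of $K_k$, with $X=V(K_k)$ and $Y=E(K_k)$. Let
$T=|X||Y|\ge3$. Build $G'$ from the incidence graph of $G$ by adding a vertex $o'$
adjacent to all of $E(G)$, together with $T$ private common neighbors of $o'$ and
each $v\in V(G)$. A $k$-clique of $G$ clearly gives a copy of $H$ in $G'$.

Conversely, the only pairs of vertices with at least three common neighbors in
$G'$ are the pairs $\{o',v\}$ with $v\in V(G)$. In a copy of $H$, each of the $k$
pairs $\{o,x\}$ must become such a pair. So $o$ is mapped to $o'$, and $X$ is mapped
into $V(G)$. Any two of these $k$ images have a common neighbor in $G'$, which
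means that they are adjacent in $G$.
\end{proof}

\section{Clones and tests}\label{sec:clones}

For this section, fix integers $k,T\ge1$, a graph $C$ of treewidth at most $w$,
and a forest on $V(C)$ as in Lemma~\ref{lem:forest}. The words parent, child, and
ancestor refer to this forest. We construct a graph $S$ that contains the vertices
of $C$ and, for each $c\in V(C)$, further vertices $c^1,\dots,c^k$, the
\emph{clones} of $c$.

\begin{definition}\label{def:construction}
For each $c\in V(C)$, proceeding from the leaves to the roots, we define graphs
$S_c$ and $S_c^+$ on a common vertex set. This set contains $P_c$, $D_c$, and the
clones of the vertices in $D_c$.
\begin{enumerate}
\item Let $U_c$ be the union of the vertex set $P_c\cup\{c\}$ and the graphs $S_d$
for all children $d$ of $c$. Different graphs $S_d$ share only vertices of
$P_c\cup\{c\}$. Define $U_c^+$ in the same way from the graphs $S_d^+$.
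\item \emph{Attaching a test} to a vertex $v$ means the following. Add a copy of
$U_c^+$ in which the vertices of $P_c\cup\{c\}$ are the existing ones and all other
vertices are new. For every neighbor $d\in D_c$ of $c$, join $v$ to the new copy of
$d^1$.
\item To obtain $S_c$, add the clones $c^1,\dots,c^k$ to $U_c$. Join each of
$c,c^1,\dots,c^k$ to every neighbor of $c$ in $P_c$. Then attach $T$ tests to each
clone $c^i$.
\item To obtain $S_c^+$, add to $S_c$ the edge $d^1e^1$ for every edge $de$ of
$C[D_c]$.
\end{enumerate}
Finally, $S$ and $S^+$ are the disjoint unions of the graphs $S_c$ and $S_c^+$,
respectively, over all roots $c$.
\end{definition}

The symbols $d$ and $d^i$ always denote the original vertices, and never their
copies inside tests. We record three consequences of the definition.
\begin{enumerate}[label=(S\arabic*)]
\item\label{s:hom} Mapping $d$, its clones, and all their copies to $d$ is a
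homomorphism from $S$ to $C$.
\item\label{s:parts} The set $V(S)\setminus V(C)$ is partitioned into parts, one
for each clone $c^i$, consisting of $c^i$ and the new vertices of the tests
attached to it. No edge of $S$ joins two different parts. For $i,j\in[k]$, there is
an automorphism of $S$ that swaps the parts of $c^i$ and $c^j$, maps $c^i$ to
$c^j$, and fixes all other vertices.
\item\label{s:edge} If $d\in D_c$ is a neighbor of $c$, then $cd^1$ is an edge of
$U_c^+$. Indeed, $c\in P_d$, so this edge is added in step 3 for $d$.
\end{enumerate}

Although tests contain further tests, the treewidth does not grow with the depth
of the recursion. The reason is that a test meets the rest of the graph in only a
few vertices.

\begin{lemma}\label{lem:width}
The graph $S$ has a tree decomposition of width at most $2w+1$. Given $C$, the
forest, $k$, and $T$, both $S$ and the decomposition can be constructed in time
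polynomial in $|V(S)|$.
\end{lemma}
\begin{proof}
Let $\widehat S_c$ arise from $S_c^+$ by adding a vertex $p^1$ for each $p\in P_c$,
which we call the \emph{shadow} of $p$, and the edge $d^1p^1$ for each edge $dp$ of
$C$ with $d\in D_c$ and $p\in P_c$. We show by induction that $\widehat S_c$ has a
tree decomposition with bags of size at most $2w+2$ whose root bag contains $P_c$
and all shadows.

The root bag consists of $P_c$, the shadows, $c$, and $c^1$. It covers the edges
from $c$ and $c^1$ to $P_c$ and from $c^1$ to the shadows. For each child $d$ of
$c$, the graph $\widehat S_d$ is a subgraph of $\widehat S_c$, where the clone $c^1$
serves as the shadow of $c$ if $c\in P_d$. It meets the rest of $\widehat S_c$ only
in $P_d$ and the shadows of $P_d$. These vertices lie in both root bags, so we can
attach the decomposition of $\widehat S_d$ to the new root.

Next, for each $i\in[k]$, attach the bag $P_c\cup\{c,c^i\}$ to the root. It covers
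the edges from $c^i$ to $P_c$. A test attached to $c^i$, including its edges to
$c^i$, has one piece for each child $d$ of $c$. This piece is a copy of
$\widehat S_d$ in which the shadow of $c$, if present, is identified with $c^i$,
and the other shadows are deleted. It meets the rest of the graph only in vertices
of $P_d\cup\{c^i\}$ that lie in its own root bag. So its decomposition can be
attached to the bag $P_c\cup\{c,c^i\}$. All edges are now covered.

If $c$ is a root, then $P_c=\emptyset$ and $S_c\subseteq\widehat S_c$, which gives
the decomposition of $S$. The construction handles each $c$ once, and each graph
$S_c$ has at most $|V(S)|$ vertices. This gives the time bound.
\end{proof}

The next lemma is the heart of the proof. It says that the additional edges of
$S^+$ cost almost nothing, whatever the host is.

\begin{lemma}\label{lem:onecopy}
For every graph $G$, we have $\hom(S^+,G)\ge N^{-|V(C)|/T}\hom(S,G)$.
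\end{lemma}
\begin{proof}
For a map $\beta\colon P_c\to V(G)$, let $s_c(\beta)$ and $s_c^+(\beta)$ count the
homomorphisms to $G$ from $S_c$ and $S_c^+$, respectively, that extend $\beta$. We
prove by induction that
\begin{equation}\label{eq:induction}
s_c^+(\beta)\ \ge\ N^{-|D_c|/T}\,s_c(\beta)\qquad\text{for all }\beta .
\end{equation}
The lemma follows by multiplying these inequalities over the roots.

Fix $\beta$. Let $L$ be the set of vertices of $G$ that are adjacent to $\beta(p)$
for every neighbor $p\in P_c$ of $c$. The images of $c$ and its clones must lie in
$L$. For $u\in L$, let $a(u)$ and $a^+(u)$ count the homomorphisms from $U_c$ and
$U_c^+$, respectively, that extend $\beta$ and map $c$ to $u$. Both numbers are
products over the children of $c$, and are equal to $1$ if $c$ is a leaf. So the
induction hypothesis gives
\begin{equation}\label{eq:children}
a^+(u)\ \ge\ N^{-(|D_c|-1)/T}\,a(u).
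\end{equation}

For $v\in L$, let $b(u,v)$ be the number of homomorphisms counted by $a^+(u)$ that
map $d^1$ to a neighbor of $v$ for every neighbor $d\in D_c$ of $c$. This is the
number of ways to map one test when $c$ is mapped to $u$ and the clone carrying the
test is mapped to $v$. By~\ref{s:edge}, the extra condition holds automatically for
$v=u$, and therefore
\begin{equation}\label{eq:diagonal}
b(u,u)=a^+(u).
\end{equation}
Put $\phi_j(u)=\sum_{v\in L}b(u,v)^j$. Once $c$ is mapped to $u$, the graph $U_c$
and the $k$ clones of $c$ with their tests are mapped independently. Hence
\[
s_c(\beta)=\sum_{u\in L}a(u)\,\phi_T(u)^k .
\]

Now consider the edges added in step 4 of Definition~\ref{def:construction}. Those
not incident with $c^1$ turn $U_c$ into $U_c^+$, because every edge of $C[D_c]-c$
lies within $D_d$ for one child $d$. The others join $c^1$ to $d^1$ for each
neighbor $d\in D_c$ of $c$. In other words, they turn $U_c$ into one more test
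attached to $c^1$. Thus
\[
s_c^+(\beta)=\sum_{u\in L}\phi_{T+1}(u)\,\phi_T(u)^{k-1}.
\]
Since $u\in L$, Lemma~\ref{lem:power} together with \eqref{eq:diagonal} and
\eqref{eq:children} yields
\[
\phi_{T+1}(u)\ \ge\ N^{-1/T}a^+(u)\,\phi_T(u)\ \ge\ N^{-|D_c|/T}a(u)\,\phi_T(u).
\]
Substituting this into the formula for $s_c^+(\beta)$ proves \eqref{eq:induction}.
\end{proof}

\section{Approximation schemes for extensions}\label{sec:schemes}

We now place an arbitrary graph that maps to $C$ on the clones. The resulting
statement involves no complexity assumption.

\begin{theorem}\label{thm:extension}
Let $C$ be a graph on $q$ vertices of treewidth at most $w$. Let $h$ be a
homomorphism from $F$ to $C$ that maps at most $k$ vertices to each vertex of $C$.
For every $T\ge1$, the graph $S$ of Definition~\ref{def:construction} is a spanning
subgraph of a graph $H$ such that
\begin{enumerate}
\item $F$ is isomorphic to an induced subgraph of $H$, and $H\to C$;
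\item for every graph $G$ on $N$ vertices,
\[
N^{-qk^q/T}\,\hom(S,G)\ \le\ \hom(H,G)\ \le\ \hom(S,G).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Identify each vertex $x$ of $F$ with a clone of $h(x)$, using different clones for
different vertices, and let $H$ be $S$ together with the edges of $F$. The clones
are pairwise nonadjacent in $S$ by~\ref{s:parts}, so $F$ is an induced subgraph of
$H$. The map in~\ref{s:hom} agrees with $h$ on $F$, so it is a homomorphism from
$H$ to $C$. The upper bound in the second statement holds because $S$ is a spanning
subgraph of $H$.

For the lower bound, we may assume that $\hom(S,G)>0$. Let $g$ be a uniformly
random homomorphism from $S$ to $G$, and let $\gamma$ be its restriction to $V(C)$.
By~\ref{s:parts}, the images of the clones are independent conditioned on $\gamma$,
and the clones of one vertex have the same conditional distribution.

Let $p(\gamma)$ be the conditional probability that $c\mapsto g(c^1)$ is a
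homomorphism from $C$ to $G$. This event occurs exactly if $g$ is a homomorphism
from $S^+$, so Lemma~\ref{lem:onecopy} gives $\mathbb E[p(\gamma)]\ge N^{-q/T}$.
Let $\mathcal E$ be the event that $c\mapsto g(c^{i(c)})$ is a homomorphism for
\emph{every} function $i\colon V(C)\to[k]$. Applying Lemma~\ref{lem:box} for each
$\gamma$, and then Jensen's inequality, we get
\[
\Pr[\mathcal E]\ \ge\ \mathbb E\bigl[p(\gamma)^{k^q}\bigr]
\ \ge\ \mathbb E[p(\gamma)]^{k^q}\ \ge\ N^{-qk^q/T}.
\]
The ends of an edge of $F$ are clones of two distinct adjacent vertices of $C$, so
some function $i$ selects both of them. Hence $g$ is a homomorphism from $H$
whenever $\mathcal E$ occurs.
\end{proof}

For the main theorem, one technical point remains: the approximation scheme
receives only the graph $H$, and not its construction. We let the number of
vertices identify the construction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
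Statement 1 trivially implies statement 2. Suppose that statement 2 holds. An
FPTRAS with $\eps=1/2$ decides whether $H\to G$ with bounded error. By
Theorem~\ref{thm:grohe} and our assumption, the cores of $\cH$ have bounded
treewidth. Every $F\in\cF$ has the same core as its conservative extension in
$\cH$, which proves statement 3.

Now suppose that the cores of $\cF$ have treewidth at most $w$. We put the edgeless
members of $\cF$ into $\cH$ unchanged; their homomorphisms are trivial to count. The
other members of $\cH$ are produced by the following procedure. Enumerate the graphs
$F_1,F_2,\dots$ of $\cF$ that have an edge. For $F_j$, compute by exhaustive search
its core $C$, a homomorphism from $F_j$ to $C$, and a forest as in
Lemma~\ref{lem:forest}. Let $q=|V(C)|$ and $k=|V(F_j)|$, and compute $qk^q$. Let
$t_j$ be the total number of steps that the procedure has made up to this point.
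Set $T=\max\{qk^q,t_j\}$, and write down the graph $H_j$ given by
Theorem~\ref{thm:extension}, together with $S$ and the decomposition of
Lemma~\ref{lem:width}. As $H_j\to C\subseteq F_j$, the graph $H_j$ is a conservative
extension of $F_j$.

Since $C$ has an edge, some vertex $c$ has a child, and then every test attached to
$c^1$ has a new vertex. So $|V(H_j)|\ge T\ge t_j$. This has two consequences.
First, the sizes of the graphs $H_j$ increase strictly, as writing down $H_{j-1}$
takes at least $|V(H_{j-1})|$ steps. Second, the procedure finishes $H_j$ after a
number of steps polynomial in $|V(H_j)|$.

Given an input $H\in\cH$ with an edge, run the procedure until it produces a graph
$H_j$ with $|V(H)|$ vertices. This takes polynomial time, and $H_j$ is isomorphic to
$H$. Since $T\ge qk^q$, Theorem~\ref{thm:extension} gives
$\hom(H_j,G)\ge\hom(S,G)/N$. Lemma~\ref{lem:sample} now approximates $\hom(H,G)$ in
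time $\poly(|V(H)|,\log N,1/\eps)\cdot N^{2w+3}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chromatic}]
Statement 1 implies statement 2. If statement 2 holds, then, as above, the cores of
$\cH$ have treewidth at most some $w$. So the graphs in $\cH$, and all their
subgraphs, are $(w+1)$-colorable. Finally, suppose that every graph in $\cF$ is
$q$-colorable. The disjoint unions of $K_q$ with a $q$-colorable graph form a
decidable class in which every core is $K_q$. Theorem~\ref{thm:main} applied to this
class gives statement 1.
\end{proof}

\section{Promise problems}\label{sec:promise}

In this section we prove Theorem~\ref{thm:promise}. All structures are finite and
have two binary relations $E$ and $R$, and homomorphisms must preserve both. The
treewidth of a structure is that of its \emph{Gaifman graph}, in which two distinct
elements are adjacent if they occur together in a tuple. Fix $k\ge2$.

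\begin{definition}
The elements of $\bB_{k,q}$ are the words of length at most $k$ over the alphabet
$[q]$. For every word $u$ with $|u|<k$ and all letters $a\ne b$, it has the tuple
$R(ua,ub)$, and for every letter $a$ it has the tuple $E(u,ua)$. For every word $u$
with $|u|=k$, it has the loop $E(u,u)$. We put $\bB_k=\bB_{k,k}$.

The structure $\bA_k$ has elements $p$, $z_1,\dots,z_k$, and $x_{ab}$ for all
ordered pairs of distinct $a,b\in[k]$. For each such pair, it has the tuples
$E(p,x_{ab})$ and $R(x_{ab},x_{ba})$, and a directed $E$-path of length $k$ from
$x_{ab}$ to $z_a$ whose inner elements are new.
\end{definition}

Thus $\bB_k$ is a tree in which the children of each inner node form a $k$-clique.
The structure $\bA_k$ describes one such clique, except that each of its vertices is
split into $k-1$ elements that only need to have a common descendant. To see that
$\bA_k\to\bB_k$, map $p$ to the empty word and $x_{ab}$ to the word $a$. Let the path
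from $x_{ab}$ to $z_a$ append the letter $1$ until the word has length $k$, and then
use the loop.

\subsection{No structure of small treewidth lies in between}

\begin{lemma}\label{lem:needk}
If $\bA_k\to\bB_{k,q}$, then $q\ge k$.
\end{lemma}
\begin{proof}
Let $u$ be the image of $p$. If $|u|=k$, then all $x_{ab}$ are mapped to $u$, which
is impossible because $R$ has no loops. So each $x_{ab}$ is mapped to $u$ followed by
one letter. This word is a prefix of the image of $z_a$, so the letter depends only
on $a$. The tuples $R(x_{ab},x_{ba})$ force these $k$ letters to be distinct.
\end{proof}

\begin{lemma}\label{lem:recolor}
If $\bC\to\bB_k$ and $\bC$ has treewidth at most $w$, then $\bC\to\bB_{k,w+1}$.
\end{lemma}
\begin{proof}
Let $g$ be a homomorphism from $\bC$ to $\bB_k$. For $\ell\in[k]$, consider the
elements $x$ with $|g(x)|\ge\ell$. Link two of them if they are adjacent in the
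Gaifman graph and their images have the same prefix of length $\ell$. Call the
connected components formed by these links \emph{$\ell$-blocks}. Deleting the other
elements and contracting the $\ell$-blocks gives a minor of the Gaifman graph. Color
this minor properly with colors from $[w+1]$, and let $\chi_\ell(x)$ be the color of
the $\ell$-block of $x$. Define $g'(x)=\chi_1(x)\cdots\chi_{|g(x)|}(x)$, a word of the
same length as $g(x)$.

If $E(x,y)$ holds, then $g(x)$ is a prefix of $g(y)$. So $x$ and $y$ lie in the same
$\ell$-block for all $\ell\le|g(x)|$, and $g'(x)$ is a prefix of $g'(y)$. As lengths
are unchanged, $E(g'(x),g'(y))$ holds.

If $R(x,y)$ holds, then $g(x)$ and $g(y)$ have the same length $d\ge1$ and differ
exactly in the last letter. So $x$ and $y$ lie in the same $\ell$-block for $\ell<d$,
and in distinct adjacent $d$-blocks. Hence $g'(x)$ and $g'(y)$ also differ exactly in
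the last letter, and $R(g'(x),g'(y))$ holds.
\end{proof}

If $\bA_k\to\bC\to\bB_k$ and $\bC$ has treewidth $w$, then the two lemmas give
$w+1\ge k$. This is the first statement of Theorem~\ref{thm:promise}.

\subsection{The algorithm}

The second statement follows from the next lemma. Indeed, $\bB_k$ is part of the
input, its size determines $k$, and it has at least $k!$ elements.

\begin{lemma}\label{lem:promisealg}
Given $k$ and a structure $\bI$ with $n\ge1$ elements, we can correctly report one
of the statements $\bA_k\to\bI$ and $\bB_k\not\to\bI$ in time $k!\cdot\poly(k,n)$.
\end{lemma}
\begin{proof}
We maintain sets $W_0,\dots,W_k$ of elements of $\bI$ with the following invariant:
every homomorphism from $\bB_k$ to $\bI$ maps the words of length $d$ into $W_d$.
The set $W_k$ consists of the elements with an $E$-loop, and the other sets initially
contain all elements.

For $d<k$, the \emph{children} of $u\in W_d$ are the elements $v\in W_{d+1}$ with
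$E(u,v)$. We may delete from $W_d$ any element without children, and we do so as long
as possible. If $W_0$ becomes empty, we report $\bB_k\not\to\bI$. Otherwise, we show
how to find a homomorphism from $\bA_k$ or delete a further element. As there are at
most $kn$ deletions, this proves the lemma.

Let $L_k(u)=\{u\}$ for $u\in W_k$. For $d<k$ and $u\in W_d$, let $L_d(u)$ be the union
of the sets $L_{d+1}(v)$ over the children $v$ of $u$. We claim that there are $d<k$
and $u\in W_d$ such that
\begin{equation}\label{eq:large}
|L_{d+1}(v)|\ \ge\ n^{-1/k}\,|L_d(u)|\qquad\text{for every child $v$ of $u$.}
\end{equation}
To find them, start at any element of $W_0$ and repeatedly move to a child that
violates \eqref{eq:large}. If we could make $k$ moves, we would reach an element
$v\in W_k$ with $|L_k(v)|<n^{-1}\cdot n=1$, which is impossible.

Fix such $d$ and $u$. We greedily choose a set $Z\subseteq L_d(u)$ that meets
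$L_{d+1}(v)$ for every child $v$ of $u$. There are at most $n$ sets to meet. By
\eqref{eq:large} and averaging, some element always meets at least an $n^{-1/k}$
fraction of the sets not yet met. Hence $|Z|\le n^{1/k}(\ln n+1)$. Using
$x^k\le k!\,e^x$, we get
\[
|Z|^k\ \le\ n\,(\ln n+1)^k\ \le\ e\cdot k!\cdot n^2 .
\]
We can therefore try all tuples $(\zeta_1,\dots,\zeta_k)\in Z^k$. Call a tuple
\emph{good} if for all $a<b$ there are children $v_{ab}$ and $v_{ba}$ of $u$ such that
\[
\zeta_a\in L_{d+1}(v_{ab}),\qquad \zeta_b\in L_{d+1}(v_{ba}),\qquad
R(v_{ab},v_{ba}),\qquad R(v_{ba},v_{ab}).
\]
This can be checked in polynomial time, separately for each pair $a<b$.

If some tuple is good, map $p$ to $u$, each $x_{ab}$ to $v_{ab}$, and each $z_a$ to
$\zeta_a$. There is an $E$-walk of length $k-d-1$ from $v_{ab}$ to $\zeta_a$, and the
loop at $\zeta_a$ extends it to length $k$. So we can report $\bA_k\to\bI$.

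If no tuple is good, we delete $u$ from $W_d$. To see that this preserves the
invariant, suppose that a homomorphism from $\bB_k$ maps a word of length $d$ to $u$.
The $k$ one-letter extensions of this word are then mapped to children
$v_1,\dots,v_k$ of $u$ with $R(v_a,v_b)$ for all $a\ne b$. Choosing
$\zeta_a\in Z\cap L_{d+1}(v_a)$ for each $a$ gives a good tuple, a contradiction.
\end{proof}

\end{document}
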